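\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IK}{\mathsf{IK}}
\newcommand{\JIK}{\mathsf{JIK}}
\newcommand{\CS}{\mathsf{CS}}
\newcommand{\IPL}{\mathsf{IPL}}
\newcommand{\Lm}{\mathcal{L}_{\Box}}
\newcommand{\Lj}{\mathcal{L}_{\mathsf{J}}}
\newcommand{\kax}[1]{\mathsf{k}_{#1}}
\newcommand{\jk}[1]{\mathsf{jk}_{#1}}
\newcommand{\sat}[1]{\langle #1\rangle}
\newcommand{\BB}{\blacksquare}
\newcommand{\BD}{\blacklozenge}

\title{Intuitionistic Justification Logic, Axiomatically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
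\maketitle

\begin{abstract}
The realisation theorem for the intuitionistic modal logic $\IK$ says that the
boxes and diamonds of any theorem can be labelled with terms so that the result
is provable in the justification logic $\JIK$. It has been proved from a
cut-free nested sequent calculus, and from a canonical model. Both proofs then
need substitutions to merge competing labellings.

We give a short proof that starts from an ordinary Hilbert derivation and uses
no models, no cut elimination and no substitutions. On any finite set of
formulas, we define inside $\JIK$ a box and a diamond that obey the axioms of
$\IK$ and are bounded on both sides by explicit modalities. An induction then
yields a normal realisation. The constant specification has to be axiomatically
appropriate, but need not be schematic.
\end{abstract}

\section{Introduction}

In justification logic a modality carries a term that records why it holds.
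Over an intuitionistic base there are two kinds of terms: a box becomes $[t]$
for a proof term $t$, and a diamond becomes $\sat{m}$ for a satisfier term $m$.

\textbf{Realisation theorem.}
A realisation theorem supplies such terms for every theorem of a modal logic.
Artemov proved the first one, for $\mathsf{S4}$, from cut-free sequent
proofs~\cite{Art01}. Fitting gave a semantic proof~\cite{Fit05} and developed it
into a general two-step method~\cite{Fit16}, which Pischke carried over to
intermediate logics~\cite{Pis}. Hilbert derivations are usually avoided, because
modus ponens can impose circular constraints on the terms. Indeed, Wang showed
that some Hilbert derivations in $\mathsf{S4}$ cannot be realised line by
line~\cite{Wan14}; see also~\cite{Wan26}.

\textbf{Realising intuitionistic diamonds.}
Satisfiers are due to Kuznets, Marin and Stra{\ss}burger~\cite{KMS21}, who
realised the constructive modal logic $\mathsf{CK}$. For $\IK$ we know of two
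proofs. Marin and Padhiar~\cite{MP25} introduced $\JIK$ and, following Goetschi
and Kuznets~\cite{GK12}, combined cut elimination for nested
sequents~\cite{Str13} with a merging theorem and a realisation of each nested
rule. Marin, Padhiar and Shillito~\cite{MPS26} build a canonical model from
prime sets and establish its existence and confluence properties. From it they
extract a pre-realisation, which they condense into a realisation by
substitutions. This last step assumes a schematic constant specification.

\textbf{Contributions.}
We prove the realisation theorem of~\cite{MPS26}, with normality and without
the schematicity assumption, by finite propositional reasoning. The only
background needed is the deduction theorem and internalisation. We do not
realise the lines of the given derivation. We translate them, replacing $\Box$
and $\Diamond$ by \emph{propositional combinations} of explicit modalities that
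satisfy the modal axioms. Such a translation commutes with implication, so it
preserves modus ponens. Single terms are chosen only for the modalities of the
final formula, and a term once chosen is never modified.

\textbf{Related ideas.}
Internalisation and the use of sums to collect terms are
Artemov's~\cite{Art01}. Proving opposite implications for the two polarities is
familiar from Fitting's work~\cite{Fit05,Fit16}. Treating one modal depth at a
time recalls Kuznets's realisation of $\mathsf{K}$ and $\mathsf{D}$ without
self-reference~\cite{Kuz10}. The formulas of Section~\ref{sec:sim} are in the
spirit of the definability of monotone fixed points in intuitionistic
propositional logic~\cite{Rui84,GGS16}, though we use no result of that theory.

\textbf{Outline.}
Section~\ref{sec:prelim} fixes the logics and states the theorem.
Section~\ref{sec:sim} defines the simulated modalities, and
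Section~\ref{sec:real} derives realisation from them.
Section~\ref{sec:concl} discusses the limits of the method.

\section{Preliminaries}\label{sec:prelim}

The logics below are those of~\cite{MPS26}.

\subsection{Intuitionistic Modal Logic}

Formulas of $\Lm$ are built from propositional variables and $\bot$ with
$\wedge,\vee,\to,\Box,\Diamond$. Fix finitely many axiom schemes that, with
modus ponens, axiomatise intuitionistic propositional logic $\IPL$. The logic
$\IK$~\cite{FS84,PS86} has these schemes and the following ones.
\[
\begin{array}{l@{\qquad}l}
\kax1:\ \Box(G\to H)\to(\Box G\to\Box H) &
\kax4:\ (\Diamond G\to\Box H)\to\Box(G\to H)\\
\kax2:\ \Box(G\to H)\to(\Diamond G\to\Diamond H) &
\kax5:\ \Diamond\bot\to\bot\\
\kax3:\ \Diamond(G\vee H)\to(\Diamond G\vee\Diamond H)
\end{array}
\]
We write $\vdash_{\IK}G$ if $G$ has a \emph{derivation}: a list
$G_1,\dots,G_\ell=G$ in which each line is an axiom instance, follows from two
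earlier lines by modus ponens, or is $\Box G_j$ for an earlier line $G_j$.

The \emph{depth} of a formula is the greatest number of nested modalities in
it. An occurrence of a subformula in $G$ is \emph{positive} if it lies in the
antecedents of an even number of implications, and \emph{negative} otherwise.
A modality has the polarity of the subformula that it heads.

\subsection{Intuitionistic Justification Logic}

Proof terms $t$ and satisfier terms $m$ are given by
\[
t::= c\mid x\mid t\cdot t\mid t+t\mid {!t}\mid m\triangleright t,
\qquad
m::= a\mid m\sqcup m\mid t\star m,
\]
where $c$ ranges over proof constants, and $x$ and $a$ over countably infinite
sets of proof variables and satisfier variables. The language $\Lj$ is like
$\Lm$, with $[t]A$ and $\sat{m}A$ in place of $\Box A$ and $\Diamond A$. Its
axioms are the instances of the schemes for $\IPL$ and of the following.
\[
\begin{array}{l@{\qquad}l}
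\jk1:\ [s](A\to B)\to([t]A\to[s\cdot t]B) & [s]A\to[s+t]A\\
\jk2:\ [s](A\to B)\to(\sat{m}A\to\sat{s\star m}B) & [t]A\to[s+t]A\\
\jk3:\ \sat{m}(A\vee B)\to(\sat{m}A\vee\sat{m}B) & \sat{m}A\to\sat{m\sqcup n}A\\
\jk4:\ (\sat{m}A\to[t]B)\to[m\triangleright t](A\to B) & \sat{n}A\to\sat{m\sqcup n}A\\
\jk5:\ \sat{m}\bot\to\bot
\end{array}
\]
We call the schemes in the right column the \emph{sum axioms}.

\begin{definition}[The logic $\JIK_{\CS}$]
A \emph{constant specification} $\CS$ is a set of formulas $[c]A$ with $c$ a
constant and $A$ an axiom. It is \emph{axiomatically appropriate} if every
axiom $A$ has some $c$ with $[c]A\in\CS$. We write $\Gamma\vdash B$ if $B$
follows by modus ponens from members of $\Gamma$, axioms, and the formulas
\begin{equation}\tag{$\mathsf{can}$}
[{!^k}c]\cdots[{!c}][c]A\qquad\text{with } [c]A\in\CS \text{ and } k\geq0.
\end{equation}
\end{definition}

From now on $\CS$ is axiomatically appropriate, and $\vdash$ without a
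subscript refers to $\JIK_{\CS}$. We abbreviate ``$A\vdash B$ and $B\vdash C$''
by $A\vdash B\vdash C$. The empty conjunction is $\bot\to\bot$.

\subsection{Internalisation}

Since $\vdash$ extends $\IPL$ by initial formulas only, the deduction theorem
holds: $\Gamma,A\vdash B$ iff $\Gamma\vdash A\to B$ (see~\cite{TS00}). We
therefore reason freely in intuitionistic natural deduction. We need one more
standard fact.

\begin{lemma}[Internalisation, after~\cite{Art01}]\label{lem:int}\leavevmode
\begin{enumerate}
\item If $\vdash A$, then $\vdash[g]A$ for some proof term $g$.
\item If $A\vdash B$, then there is a proof term $g$ such that
$[t]A\vdash[g\cdot t]B$ and $\sat{m}A\vdash\sat{g\star m}B$ for all $t$ and $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By induction on the derivation. For an axiom, take a constant provided by
$\CS$. For an instance of ($\mathsf{can}$) beginning with $[{!^k}c]$, take
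${!^{k+1}}c$. For modus ponens, use $\jk1$.

2. Apply part 1 to $A\to B$, and use $\jk1$ and $\jk2$.
\end{proof}

\subsection{From Modal to Justification}

\begin{definition}[Normal realisation]
A \emph{realisation} of $G\in\Lm$ is a formula of $\Lj$ obtained by replacing
each occurrence of $\Box$ by some $[t]$ and each occurrence of $\Diamond$ by
some $\sat{m}$. We call $t$ or $m$ the \emph{label} of that occurrence. The
realisation is \emph{normal} if each negative modality is labelled by a variable
that labels no other modality.
\end{definition}

As in the examples of~\cite[Section~5]{MPS26}, these variables may appear inside
the compound terms that label positive modalities.

\begin{theorem}[Realisation Theorem]\label{thm:real}
Let $\CS$ be axiomatically appropriate. There is a map $r:\Lm\to\Lj$ such that,
for every $G\in\Lm$, the formula $r(G)$ is a normal realisation of $G$ and
\[
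\vdash_{\IK}G\quad\Longrightarrow\quad\vdash_{\JIK_{\CS}}r(G).
\]
\end{theorem}

In~\cite{MPS26} the theorem is stated for schematic constant specifications.
These are axiomatically appropriate by the definition given there, so
Theorem~\ref{thm:real} includes that statement.

\section{Simulated Modalities}\label{sec:sim}

A fixed pair $[s],\sat{n}$ cannot serve as a box and a diamond, because $\jk1$,
$\jk2$ and $\jk4$ make terms grow. We show that on a finite set of formulas
this growth can be absorbed. Throughout the section, $\Phi\subseteq\Lj$ is
finite and has $N\geq1$ elements.

\begin{theorem}[Simulation Theorem]\label{thm:sim}
For every proof term $s$ and satisfier term $n$ there are maps
$\BB,\BD:\Phi\to\Lj$, a proof term $t$ and a satisfier term $m$ such that the
following hold whenever the displayed arguments of $\BB$ and $\BD$ lie in
$\Phi$.
\begin{itemize}
\item[\textup{(S0)}] $[s]A\vdash\BB A\vdash[t]A$ and
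$\sat{n}A\vdash\BD A\vdash\sat{m}A$.
\item[\textup{(S1)}] $\BB(A\to B),\BB A\vdash\BB B$.
\item[\textup{(S2)}] $\BB(A\to B),\BD A\vdash\BD B$.
\item[\textup{(S3)}] $\BD(A\vee B)\vdash\BD A\vee\BD B$.
\item[\textup{(S4)}] $\BD A\to\BB B\vdash\BB(A\to B)$.
\item[\textup{(S5)}] $\BD\bot\vdash\bot$.
\end{itemize}
\end{theorem}

\subsection{Stabilising a Chain}

An increasing sequence of subsets of $\Phi$ cannot grow at every step. The next
definition turns this observation into a formula: level $i$ may be used
provided that $i$ members of $\Phi$ hold at that level.

\begin{definition}[Stabilisation]
A \emph{chain} is a sequence $O_1,O_2,\dots$ of maps $\Phi\to\Lj$ with
$O_iA\vdash O_{i+1}A$ for all $i\geq1$ and $A\in\Phi$. Its \emph{stabilisation}
is the map $O_*:\Phi\to\Lj$ given by
\[
O_*A:=\bigvee_{X\subseteq\Phi,\ A\in X}C_X,
\qquad\text{where}\qquad
C_X:=\bigwedge_{B\in X}O_{|X|}B.
\]
\end{definition}

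\begin{example}
If $\Phi$ has two elements $A$ and $B$, then $O_*A=O_1A\vee(O_2A\wedge O_2B)$.
\end{example}

An inference that costs one level in the chain holds for $O_*$ itself.

\begin{lemma}[Stabilisation Lemma]\label{lem:stab}
Let $O_1,O_2,\dots$ be a chain.
\begin{enumerate}
\item $O_1A\vdash O_*A\vdash O_NA$ for every $A\in\Phi$.
\item Let $\Gamma\subseteq\Lj$ and let $U,V\subseteq\Phi$ be non-empty. If
\[
\Gamma,\{O_iA\mid A\in U\}\vdash\bigvee_{B\in V}O_{i+1}B
\quad\text{for all } i\geq1,
\]
then $\Gamma,\{O_*A\mid A\in U\}\vdash\bigvee_{B\in V}O_*B$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The formula $O_1A$ is the disjunct $C_{\{A\}}$ of $O_*A$, and every disjunct
satisfies $C_X\vdash O_{|X|}A\vdash O_NA$.

2. By disjunction elimination we may replace each hypothesis $O_*A$ by one of
its disjuncts $C_{X_A}$, where $A\in X_A$. Let $X=\bigcup_{A\in U}X_A$ and
$i=|X|$. Since $|X_A|\leq i$, moving up the chain gives $C_X$. Since
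$U\subseteq X$, the assumption then gives $\bigvee_{B\in V}O_{i+1}B$. So it
suffices to show that
\[
C_X,\ O_{i+1}B\vdash O_*B\qquad\text{for each }B\in V.
\]
If $B\in X$, then $C_X$ is a disjunct of $O_*B$. If $B\notin X$, then
$X\cup\{B\}$ has $i+1$ elements. Moving each conjunct of $C_X$ up one level and
adding $O_{i+1}B$, we obtain $C_{X\cup\{B\}}$, which is a disjunct of $O_*B$.
\end{proof}

\subsection{Box and Diamond}

The diamond will be the stabilisation of a chain of satisfiers. The box takes
one more step, because $\jk4$ uses a proof term under a hypothesis $\sat{n}A$.
We give it one conjunct for each set of such hypotheses, and use lower levels
when more hypotheses are present.

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
\emph{The terms.} Define
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
t_1:=s, & t_{i+1}:=(t_i+(t_i\cdot t_i))+(n\triangleright t_i), & t:=t_{(N+1)N},\\[2pt]
m_1:=n, & m_{i+1}:=m_i\sqcup(t\star m_i), & m:=m_N.
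\end{array}
\]
By the sum axioms, $([t_i])_{i\geq1}$ and $(\sat{m_i})_{i\geq1}$ are chains.
Together with $\jk1$--$\jk4$, respectively, the sum axioms also give
\begin{align}
[t_i](A\to B),\ [t_i]A&\vdash[t_{i+1}]B,\label{e1}\\
{[t]}(A\to B),\ \sat{m_i}A&\vdash\sat{m_{i+1}}B,\label{e2}\\
\sat{m_i}(A\vee B)&\vdash\sat{m_{i+1}}A\vee\sat{m_{i+1}}B,\label{e3}\\
\sat{n}A\to[t_i]B&\vdash[t_{i+1}](A\to B).\label{e4}
\end{align}

\emph{The operators.} Let $\BD$ be the stabilisation of $(\sat{m_i})_{i\geq1}$.
For $0\leq h\leq N$, let $E_h$ be the stabilisation of the shifted chain
$([t_{hN+i}])_{i\geq1}$. Put
\[
\BB A:=\bigwedge_{Y\subseteq\Phi}\bigl(P_Y\to E_{N-|Y|}A\bigr),
\qquad\text{where}\qquad
P_Y:=\bigwedge_{B\in Y}\sat{n}B.
\]
For arguments in $\Phi$, Lemma~\ref{lem:stab} gives
\begin{gather}
[t_{hN+1}]A\vdash E_hA\vdash[t_{(h+1)N}]A,\label{e5}\\
E_h(A\to B),\ E_hA\vdash E_hB,\label{e6}\\
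E_hB\vdash E_h(A\to B).\label{e7}
\end{gather}
Here \eqref{e5} is part 1 of the lemma, and \eqref{e6} is part 2 applied to
\eqref{e1}. For \eqref{e7}, apply part 2 to $[t_i]B\vdash[t_{i+1}](A\to B)$,
which follows from \eqref{e4}. We now check the six properties.

(S0) The bounds on $\BD A$ are Lemma~\ref{lem:stab}(1). By \eqref{e5} we have
$[s]A\vdash[t_{hN+1}]A\vdash E_hA$ for every $h$, so $[s]A\vdash\BB A$. The
conjunct for $Y=\emptyset$ gives $\BB A\vdash E_NA\vdash[t]A$.

(S1) For each $Y$, assume $P_Y$ and apply \eqref{e6} with $h=N-|Y|$.

(S2) Lemma~\ref{lem:stab}(2), applied to \eqref{e2} with
$\Gamma=\{[t](A\to B)\}$, gives $[t](A\to B),\BD A\vdash\BD B$. By (S0),
$\BB(A\to B)\vdash[t](A\to B)$.

(S3) Apply Lemma~\ref{lem:stab}(2) to \eqref{e3}.

(S4) Assume $\BD A\to\BB B$. By (S0) we obtain $\sat{n}A\to\BB B$. Fix
$Y\subseteq\Phi$, put $h=N-|Y|$, and assume $P_Y$. We must derive
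$E_h(A\to B)$.
\begin{itemize}
\item Suppose $A\in Y$. Then $P_Y$ gives $\sat{n}A$, and hence $\BB B$. The
conjunct of $\BB B$ for $Y$ gives $E_hB$, and \eqref{e7} gives $E_h(A\to B)$.
\item Suppose $A\notin Y$. As $A\in\Phi$, we have $h\geq1$. Assume $\sat{n}A$
temporarily. Then we have both $\BB B$ and $P_{Y\cup\{A\}}$, hence $E_{h-1}B$,
and hence $[t_{hN}]B$ by \eqref{e5}. Discharging the assumption gives
$\sat{n}A\to[t_{hN}]B$. Now \eqref{e4} gives $[t_{hN+1}](A\to B)$, and
\eqref{e5} gives $E_h(A\to B)$.
\end{itemize}

(S5) By (S0) and $\jk5$, we have $\BD\bot\vdash\sat{m}\bot\vdash\bot$.
\end{proof}

\section{Realisation}\label{sec:real}

Fix a derivation $G_1,\dots,G_\ell=G$ in $\IK$, and let $\Sigma$ be the finite
set of all subformulas of its lines. Assign pairwise distinct variables, of the
appropriate sorts, to the negative modalities of $G$. In this section an
\emph{occurrence} is an occurrence of a subformula in $G$, and polarity is
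always taken in $G$.

\begin{definition}[Translation]
A \emph{translation} is a map $\tau:\Sigma\to\Lj$ that fixes propositional
variables and $\bot$ and commutes with $\wedge$, $\vee$ and $\to$. It is
determined by its values on the formulas $\Box H$ and $\Diamond H$ in $\Sigma$,
and these values can be chosen freely.
\end{definition}

\begin{definition}[Fitting a translation]
A \emph{labelling} of an occurrence $H$ is a realisation of $H$ in which each
negative modality has its assigned variable as label, and no positive modality
has a variable as label. The occurrence $H$ \emph{fits} a translation $\tau$ if
it has a labelling $A$, called a \emph{witness}, such that
\[
A\vdash\tau(H)\ \text{ if $H$ is negative},
\qquad
\tau(H)\vdash A\ \text{ if $H$ is positive}.
\]
\end{definition}

We want a translation that makes $G$ provable and that $G$ fits. Each use of
the Simulation Theorem gains one line of the derivation and one level of depth.

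\begin{theorem}[Translation Theorem]\label{thm:trans}
For every $k\geq0$ there is a translation $\tau$ such that
\begin{enumerate}
\item $\vdash\tau(G_i)$ for all $i\leq\min(k,\ell)$;
\item every occurrence of depth at most $k$ fits $\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first note that claim 2 only has to be checked for occurrences headed by a
modality. Propositional variables and $\bot$ are their own witnesses. If $A_1$
and $A_2$ are witnesses for the two components of an occurrence $H_1\circ H_2$,
with $\circ\in\{\wedge,\vee,\to\}$, then $A_1\circ A_2$ is a witness for it.
This holds because the connectives are monotone in each argument, except for
the antecedent of $\to$, which reverses both entailment and polarity.

We proceed by induction on $k$. For $k=0$, any translation will do. Suppose
that $\tau$ works for $k$, and choose a witness $A_H$ for each occurrence $H$
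of depth at most $k$. There are terms $s$ and $n$ such that
\begin{align}
&\vdash[s]\tau(G_i)
&&\text{for all $i\leq\min(k,\ell)$,}\label{e8}\\
{[x]}A_H&\vdash[s]\tau(H)
&&\text{for each negative $\Box H$ of depth $\leq k+1$, with variable $x$,}\label{e9}\\
\sat{a}A_H&\vdash\sat{n}\tau(H)
&&\text{for each negative $\Diamond H$ of depth $\leq k+1$, with variable $a$.}\label{e10}
\end{align}
Indeed, by the induction hypothesis and Lemma~\ref{lem:int}, each of these
finitely many requirements is met by some term. Let $s$ be the $+$-sum of the
proof terms and $n$ the $\sqcup$-sum of the satisfier terms so obtained, taking
an arbitrary term for an empty sum.

Apply Theorem~\ref{thm:sim} to $s$, $n$ and $\Phi=\{\tau(H)\mid H\in\Sigma\}$
to get $\BB$, $\BD$, $t$ and $m$. Define a translation $\tau'$ by
\[
\tau'(\Box H):=\BB\,\tau(H),
\qquad
\tau'(\Diamond H):=\BD\,\tau(H).
\]
Note that the old translation is used under the modalities. We show that
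$\tau'$ works for $k+1$.

1. We prove $\vdash\tau'(G_i)$ by induction on $i\leq\min(k+1,\ell)$. Since
$\tau'$ commutes with the connectives, it preserves instances of the schemes
for $\IPL$ and applications of modus ponens. Since $\tau$ also commutes with
them, $\tau'$ sends an instance of $\kax j$ to the implicational form of
(S$j$), with all arguments in $\Phi$. For example,
$(\Diamond H\to\Box K)\to\Box(H\to K)$ is sent to
\[
\bigl(\BD\,\tau(H)\to\BB\,\tau(K)\bigr)\to\BB\bigl(\tau(H)\to\tau(K)\bigr).
\]
Finally, if $G_i=\Box G_j$ with $j<i$, then $j\leq\min(k,\ell)$, so \eqref{e8}
and (S0) give $\vdash\BB\,\tau(G_j)$.

2. Consider an occurrence $\Box H$ or $\Diamond H$ of depth at most $k+1$. If
it is negative, then \eqref{e9} or \eqref{e10}, together with (S0), gives
\[
[x]A_H\vdash[s]\tau(H)\vdash\BB\,\tau(H)
\qquad\text{or}\qquad
\sat{a}A_H\vdash\sat{n}\tau(H)\vdash\BD\,\tau(H),
\]
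so $[x]A_H$ or $\sat{a}A_H$ is a witness for $\tau'$. If it is positive, then
$\tau(H)\vdash A_H$. With $g$ from Lemma~\ref{lem:int}(2), property (S0) gives
\[
\BB\,\tau(H)\vdash[t]\tau(H)\vdash[g\cdot t]A_H
\qquad\text{or}\qquad
\BD\,\tau(H)\vdash\sat{m}\tau(H)\vdash\sat{g\star m}A_H,
\]
so $[g\cdot t]A_H$ or $\sat{g\star m}A_H$ is a witness for $\tau'$.
\end{proof}

The main theorem follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Suppose $\vdash_{\IK}G$, with a derivation of length $\ell$. Apply
Theorem~\ref{thm:trans} with $k$ at least $\ell$ and at least the depth of $G$.
Then $\vdash\tau(G)$, and the positive occurrence $G$ has a labelling $A$ with
$\tau(G)\vdash A$. Hence $\vdash A$. Every labelling of $G$ is a normal
realisation, so we put $r(G):=A$. If $G$ is not a theorem of $\IK$, let $r(G)$
label all modalities of $G$ by pairwise distinct variables.
\end{proof}

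The proof treats the axioms separately, so it also applies to weaker logics.

\begin{corollary}\label{cor:sub}
Let $S\subseteq\{3,4,5\}$. Theorem~\ref{thm:real} remains true when, for all
$j\in S$, the scheme $\kax j$ is removed from $\IK$ and $\jk j$ is removed from
$\JIK$.
\end{corollary}

\begin{proof}
Property (S$j$) is needed only to translate $\kax j$. The scheme $\jk3$ is used
only for (S3), and $\jk5$ only for (S5). The scheme $\jk4$ is used only for
\eqref{e4} and \eqref{e7}, which are used only for (S4).
\end{proof}

\section{Conclusion}\label{sec:concl}

Normal realisation of $\IK$ follows from the fact that $\JIK$ can simulate
$\Box$ and $\Diamond$ on any finite set of formulas. Given a way to find a
constant for each axiom, the proof is an algorithm on Hilbert derivations. We
make no claim of efficiency, since the simulated modalities range over all
subsets of $\Phi$. The completeness theorems of~\cite{MPS26} for modular models
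are separate results, which we neither use nor reprove.

Corollary~\ref{cor:sub} covers $\mathsf{CK}$, first realised in~\cite{KMS21},
and its extensions by any of $\kax3$, $\kax4$ and $\kax5$. The argument does
not as it stands cover the reflexive and transitive extensions of $\IK$ treated
in~\cite{MP25}. It relies on every schematic letter in a modal axiom lying
under exactly one modality. The axiom $\Box H\to H$, for instance, would be
translated as $\BB\,\tau(H)\to\tau'(H)$, which compares two successive
translations. We leave open whether the method can be adapted to such axioms.

\begin{thebibliography}{99}

\bibitem{Art01} S.~N. Artemov (2001): \emph{Explicit provability and
constructive semantics}. Bulletin of Symbolic Logic 7(1), pp.~1--36.

\bibitem{FS84} G.~Fischer Servi (1984): \emph{Axiomatizations for some
intuitionistic modal logics}. Rendiconti del Seminario Matematico,
Universit\`a e Politecnico di Torino 42, pp.~179--194.

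\bibitem{Fit05} M.~Fitting (2005): \emph{The logic of proofs, semantically}.
Annals of Pure and Applied Logic 132(1), pp.~1--25.

\bibitem{Fit16} M.~Fitting (2016): \emph{Modal logics, justification logics,
and realization}. Annals of Pure and Applied Logic 167(8), pp.~615--648.

\bibitem{GGS16} S.~Ghilardi, M.~J. Gouveia \& L.~Santocanale (2016):
\emph{Fixed-point elimination in the intuitionistic propositional calculus}.
arXiv:1601.00402.

\bibitem{GK12} R.~Goetschi \& R.~Kuznets (2012): \emph{Realization for
justification logics via nested sequents: modularity through embedding}.
Annals of Pure and Applied Logic 163(9), pp.~1271--1298.

\bibitem{Kuz10} R.~Kuznets (2010): \emph{Self-referential justifications in
epistemic logic}. Theory of Computing Systems 46(4), pp.~636--661.

\bibitem{KMS21} R.~Kuznets, S.~Marin \& L.~Stra{\ss}burger (2021):
\emph{Justification logic for constructive modal logic}. Journal of Applied
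Logics 8(8).

\bibitem{MP25} S.~Marin \& P.~Padhiar (2025): \emph{Justification logic for
intuitionistic modal logic (extended technical report)}. arXiv:2507.09427.

\bibitem{MPS26} S.~Marin, P.~Padhiar \& I.~Shillito (2026):
\emph{Intuitionistic justification logic, semantically}. AiML 2026.
arXiv:2606.31884.

\bibitem{Pis} N.~Pischke (2020): \emph{On intermediate justification logics}.
arXiv:2005.13854.

\bibitem{PS86} G.~Plotkin \& C.~Stirling (1986): \emph{A framework for
intuitionistic modal logics}. In: Theoretical Aspects of Reasoning about
Knowledge, pp.~399--406.

\bibitem{Rui84} W.~Ruitenburg (1984): \emph{On the period of sequences
$(A^n(p))$ in intuitionistic propositional calculus}. Journal of Symbolic Logic
49(3), pp.~892--899.

\bibitem{Str13} L.~Stra{\ss}burger (2013): \emph{Cut elimination in nested
sequents for intuitionistic modal logics}. In: FoSSaCS 2013, LNCS 7794,
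pp.~209--224.

\bibitem{TS00} A.~S. Troelstra \& H.~Schwichtenberg (2000): \emph{Basic Proof
Theory}, 2nd edition. Cambridge University Press.

\bibitem{Wan14} R.-J. Wang (2014): \emph{Non-circular proofs and proof
realization in modal logic}. Annals of Pure and Applied Logic 165,
pp.~1318--1338.

\bibitem{Wan26} R.-J. Wang (2026): \emph{A proof-theoretic generalization of
the Logic of Proofs to sequent calculus}. arXiv:2612.05405.

\end{thebibliography}

\end{document}
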